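\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\BB}{\mathcal B}
\newcommand{\UU}{\mathcal U}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\op}{\overline\partial}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{A short proof of rigidity for monotonic cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Avila and Krikorian proved that a smooth or analytic premonotonic
quasiperiodic $\SL(2,\R)$ cocycle with zero Lyapunov exponent is conjugate,
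in the same class, to a cocycle of rotations. We give a short
self-contained proof, valid in every dimension and for every frequency
vector, which uses no Kotani theory. The gradient of the Lyapunov exponent
at complex phases is an invariant square root of $-\id$. A first variation
shows that its boundary values are real, and their regularity is then read
off from the Fourier coefficients. This extends and shortens an argument of
Avila and Xia--Xu for analytic cocycles with one frequency. The same tools
give a short proof that the Lyapunov exponent of premonotonic cocycles is
smooth.
\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}

Let $\T^d=\R^d/\Z^d$. A vector $\alpha\in\R^d$ and a continuous map
$A:\T^d\to\SL(2,\R)$ determine a \emph{quasiperiodic cocycle} $(\alpha,A)$,
which acts on $\T^d\times\R^2$ by $(x,v)\mapsto(x+\alpha,A(x)v)$. Its
iterates are $(n\alpha,A_n)$, where $A_n(x)=A(x+(n-1)\alpha)\cdots A(x)$,
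and their growth is measured by the Lyapunov exponent
\begin{equation}\label{L}
L(A)=\lim_{n\to\infty}\frac1n\int\ln\|A_n(x)\|\,dx
=\inf_{n\ge1}\frac1n\int\ln\|A_n(x)\|\,dx .
\end{equation}
The cocycle is \emph{$C^r$-conjugate to rotations} if
$B(x+\alpha)A(x)B(x)^{-1}\in\SO(2,\R)$ for all $x$, for some
$B\in C^r(\T^d,\SL(2,\R))$. This forces $L(A)=0$. The converse fails in
general, but Avila and Krikorian \cite{AK} discovered that it holds under a
twist condition, with no hypothesis at all on $\alpha$. The purpose of this
paper is to give an elementary proof of their theorem.

\subsection{Monotonic cocycles}

A $C^1$ map $A:\T^d\to\SL(2,\R)$ is \emph{monotonic} if there is a unit
vector $w\in\R^d$ such that the argument of $A(x)v$ has positive derivative
in the direction $w$, for all $x$ and all $v\ne0$. Equivalently, for some
$\lambda>0$,
\begin{equation}\label{mono}
\det\big(A(x)v,\partial_wA(x)v\big)\ge\lambda\|v\|^2,
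\qquad x\in\T^d,\ v\in\R^2 .
\end{equation}
This condition is $C^1$-open. A $C^1$ cocycle $(\alpha,A)$ is
\emph{premonotonic} if $B(x+n\alpha)A_n(x)B(x)^{-1}$ is monotonic for some
$n\ge1$ and some $B\in C^1(\T^d,\SL(2,\R))$.

\begin{thm}[{\cite[Theorem 1.1]{AK}}]\label{main}
Let $d\ge1$, $\alpha\in\R^d$ and $r=\infty$ or $\omega$. A premonotonic
$C^r$ cocycle $(\alpha,A)$ with $L(A)=0$ is $C^r$-conjugate to rotations.
\end{thm}

The proof in \cite{AK} treats the phase as a parameter and develops Kotani
theory \cite{K,DS} for smooth monotonic families. At complex phases there
are two invariant sections with values in the unit disk, one on each side of
the real axis. An integral inequality shows that their non-tangential limits
agree, and after correction by a Cauchy transform they are glued as in
\cite{CJ}. The fibered rotation number is used to keep the resulting section
away from the unit circle. All this gives regularity along one direction.
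Sections obtained from different directions are then compared, with separate
arguments for ergodic and non-ergodic translations, and Journ\'e's theorem
\cite{J} gives joint regularity. As far as we know, this is the only earlier
proof that covers $r=\infty$ or $d\ge2$.

For analytic cocycles with one irrational frequency there is a second route,
which is the closest to ours. Avila \cite[Remark 13]{A} observed that if the
exponent at a complex phase is stationary under real perturbations, then the
cocycle is conjugate to rotations. Xia and Xu \cite[\S2.4]{XX} give a
detailed proof, through a symmetry of the Fourier coefficients of the
unstable projection, and apply it to cocycles of minimal acceleration. They
obtain stationarity by first showing that the exponent of the real cocycle
is locally analytic, using convexity in the imaginary direction and a lower
bound for the acceleration by the degree.

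\subsection{The variational argument}

We follow the same principle. For $y$ in a small cone around $w$, the
cocycle $A(\cdot+iy)$ is uniformly hyperbolic. Let $J(x+iy)$ act as $i$ on
the unstable line and as $-i$ on the stable line. Then $J$ is invariant,
$J^2=-\id$, and $J$ represents the differential of $L$. If $L(A)=0$, a first
variation shows that $J$ has real boundary values, in a weak sense. By
reflection they are $C^r$. They form an invariant complex structure on
$\R^2$, which amounts to a conjugacy to rotations.

Three observations make this a short proof of the whole theorem.
\begin{enumerate}
\item Stationarity does not require any regularity of the exponent of the
real cocycle. Upper semicontinuity, which is immediate from \eqref{L}, is
enough. Thus the degree, the acceleration and the rotation number do not
appear in the proof.
\item The smooth case requires just one estimate on $\op J$, and it is
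Cauchy's inequality: $J$ is a holomorphic function \emph{of the cocycle},
whatever the regularity of the cocycle in $x$.
\item For every $k\ne0$, one of the two Fourier modes $\pm k$ is damped in
some direction of the cone. So reflection gives regularity in all variables
at once. Neither ergodicity nor Journ\'e's theorem is needed.
\end{enumerate}
Apart from calculus, we use only the Schwarz Lemma, Cauchy's inequality and
basic facts on Fourier series.

\subsection{Regularity of the Lyapunov exponent}

The same preparation yields the regularity theorems of \cite{AK}. They are
not used in the proof of Theorem \ref{main}.

\begin{thm}[{\cite[Theorems 1.3 and 1.4]{AK}}]\label{reg}
Let $(\alpha(s),A(s,\cdot))$ be a one-parameter family of premonotonic
cocycles. If $\alpha(s)$ and $A(s,x)$ are $C^\infty$, then the Lyapunov
exponent is a $C^\infty$ function of $s$. If $\alpha$ is constant and
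$A(s,x)$ is analytic, then it is an analytic function of $s$.
\end{thm}

We do not revisit the other topics of \cite{AK}, such as Kotani theory over
general dynamics, low regularity, minimality and renormalization.

\subsection{Structure of the paper}

Section \ref{sec2} contains three lemmas: the construction of $J$, its
estimates near the real torus, and a reflection principle. Section
\ref{sec3} deduces Theorem \ref{main}. Section \ref{sec4} proves Theorem
\ref{reg}.

Throughout, $c$ and $K$ denote positive constants that may change from line
to line, and $O(t^\infty)$ means $O(t^N)$ for every $N$. Integrals in $dx$
are over $\T^d$.

\section{Complexification}\label{sec2}

Fix $\alpha\in\R^d$. Formula \eqref{L} defines $L$ on
$C^0(\T^d,\GL(2,\C))$ as an infimum of continuous functions, so $L$ is upper
semicontinuous there.

\subsection{Invariant sections}

Consider the Hermitian form $h(a+ib)=2\det(a,b)$ on $\C^2$, where
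$a,b\in\R^2$. It is preserved by $\SL(2,\R)$. In the orthonormal basis
formed by $e=(1,i)/\sqrt2$ and $\bar e$, it reads
\[
h(pe+q\bar e)=|p|^2-|q|^2 .
\]
Let $\BB$ be the Banach space of continuous maps from $\T^d$ to complex
$2\times2$ matrices. For $\delta>0$, let $\UU_\delta\subset\BB$ be the open
set of everywhere invertible $C$ such that
\begin{equation}\label{U}
h(C(x)v)>h(v)+\delta\|v\|^2,\qquad x\in\T^d,\ v\in\C^2\setminus\{0\},
\end{equation}
and let $\UU=\bigcup_{\delta>0}\UU_\delta$. This is the quadratic form
criterion for hyperbolicity \cite{Le,W}. The next lemma is a quantitative
version of standard facts; for the last item compare \cite{R,A,XX}.

\begin{lemma}\label{hyp}
There is a holomorphic map $C\mapsto J_C$ from $\UU$ to $\BB$, commuting
with translations of $\T^d$, with the following properties.
\begin{enumerate}
\item $\tr J_C=0$, $J_C^2=-\id$ and $C(x)J_C(x)=J_C(x+\alpha)C(x)$.
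\item $\|J_C\|\le8/\delta$ for $C\in\UU_\delta$.
\item $L$ is positive and real analytic on $\UU$, and for traceless
$V\in\BB$,
\begin{equation}\label{grad}
\frac d{d\epsilon}\Big|_{\epsilon=0}L(Ce^{\epsilon V})
=\frac12\Im\int\tr(J_CV)\,dx .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C\in\UU_\delta$. If $v=e+m\bar e$ with $|m|\le1$, then $h(C(x)v)>0$,
so we can write
\begin{equation}\label{tau}
C(x)v=\tau(x,m)\,\big(e+(C(x)\cdot m)\,\bar e\big),\qquad\tau(x,m)\ne0 .
\end{equation}
Here $|\tau|\le\|C\|\|v\|$, and $|\tau|^2(1-|C(x)\cdot m|^2)>\delta\|v\|^2$
by \eqref{U}. Hence the M\"obius map $m\mapsto C(x)\cdot m$ takes the unit
disk into the disk of radius $\rho=(1-\delta/\|C\|^2)^{1/2}$. By the Schwarz
Lemma it contracts the Poincar\'e metric by the factor $\rho$. So the
functions $m_n(x)=C_n(x-n\alpha)\cdot0$ converge to a function $m^+$ with
$|m^+|\le\rho$ and $C(x)\cdot m^+(x)=m^+(x+\alpha)$, and
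\begin{equation}\label{rate}
|m_n-m^+|\le\rho^n/(1-\rho).
\end{equation}
Each $m_n\in C^0(\T^d,\C)$ is holomorphic in $C$, and the convergence is
locally uniform in $C$, so $m^+$ is holomorphic in $C$. The vectors
$v^+=e+m^+\bar e$ span an invariant line field on which $h>0$.

The inverse cocycle strictly increases $-h$. The same argument therefore
gives an invariant line field on which $h<0$, spanned by $v^-=m^-e+\bar e$,
with $m^-$ holomorphic in $C$. Since $h(Cv^-)<0$, \eqref{U} gives
$1-|m^-|^2=-h(v^-)>\delta$, whence $|1-m^+m^-|>\delta/2$. Define $J_C$ by
$J_Cv^\pm=\pm iv^\pm$. Its matrix in the basis $(e,\bar e)$ is
\[
\frac i{1-m^+m^-}
\begin{pmatrix}1+m^+m^-&-2m^-\\2m^+&-1-m^+m^-\end{pmatrix}.
\]
This proves holomorphy, (1) and (2). The construction clearly commutes with
translations.

Write $\tau(x)=\tau(x,m^+(x))$, so that
\begin{equation}\label{eig}
C(x)v^+(x)=\tau(x)v^+(x+\alpha).
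\end{equation}
The form $h$ increases along orbits and is comparable to $\pm\|\cdot\|^2$ on
the two line fields. So $\|C_nv^+\|$ is bounded below and $\|C_nv^-\|$ is
bounded above, uniformly in $x$ and $n\ge0$. Thus $\|C_n\|$ is comparable to
$\|C_nv^+\|$, and
\begin{equation}\label{Ltau}
L(C)=\int\ln|\tau(x)|\,dx .
\end{equation}
This is real analytic in $C$, and it is positive because
$|\tau(x)|^2>h(v^+(x))/h(v^+(x+\alpha))$.

Finally, differentiate \eqref{eig} along $Ce^{\epsilon V}$ at $\epsilon=0$:
\[
C\,(Vv^++\dot v^+)=\dot\tau\,v^+(\cdot+\alpha)+\tau\,\dot v^+(\cdot+\alpha).
\]
In the basis $(v^+,v^-)$, the first coordinate of $Vv^+$ is
$\frac1{2i}\tr(J_CV)$, as $V$ is traceless. If $b$ is the first coordinate
of $\dot v^+$, we get
$\dot\tau/\tau=\frac1{2i}\tr(J_CV)+b-b(\cdot+\alpha)$. Integrating the real
part gives \eqref{grad}.
\end{proof}

\subsection{Asymptotically holomorphic extensions}

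Write $z=x+iy\in\C^d/\Z^d$ and
$\op_j=\frac12(\partial/\partial x_j+i\,\partial/\partial y_j)$. By an
\emph{extension} of $A\in C^\infty(\T^d,\SL(2,\R))$ we mean a $C^\infty$
matrix function, defined near $\T^d$ and equal to $A$ on $\T^d$, such that
$\op A=O(|y|^\infty)$. Its determinant need not be $1$. The use of such
extensions for cocycles is due to \cite{AK}, who followed Lyubich \cite{Ly}.

If $A$ is analytic, we take its holomorphic extension. Otherwise we use the
classical formula (cf.\ \cite{M})
\begin{equation}\label{ext}
A(x+iy)=\sum_{k\in\Z^d}\hat A(k)\,\chi(k\cdot y)\,e^{2\pi ik\cdot(x+iy)},
\end{equation}
where $\chi\in C^\infty(\R)$ has compact support and equals $1$ on $[-1,1]$.
As $\hat A(k)$ decays rapidly, the series converges with all its
derivatives. Only terms with $|k|\ge1/|y|$ contribute to $\op A$, so $\op A$
and all its derivatives are $O(|y|^\infty)$.

For a unit vector $w$ and $0<\gamma<1/2$, consider the convex open set
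\[
\Gamma=\{tw':\ 0<t<\gamma,\ |w'-w|<\gamma\}\subset\R^d .
\]

\begin{lemma}\label{wedge}
Let $A$ satisfy \eqref{mono}, and fix an extension. There are
$\gamma,c,K>0$ such that, for $y\in\Gamma$, the ball of radius $c|y|$ around
$A(\cdot+iy)$ in $\BB$ is contained in $\UU_{c|y|}$. The function
$J(x+iy)=J_{A(\cdot+iy)}(x)$ is $C^1$ on $\T^d+i\Gamma$, and
\begin{equation}\label{Jest}
\|J(x+iy)\|\le K|y|^{-1},\qquad
\|\op J(x+iy)\|\le K|y|^{-2}\,\|\op A(\cdot+iy)\|_{C^0}.
\end{equation}
The constants depend only on $\lambda$ and on a $C^2$ bound for the
extension in a fixed neighborhood of $\T^d$.
\end{lemma}

\begin{proof}
Since $\op A=0$ on $\T^d$, we have
$A(x+itw')=A(x)+it\,\partial_{w'}A(x)+O(t^2)$. For a unit vector $v=a+ib$
this gives
\[
h(A(x+itw')v)-h(v)
=2t\det(Aa,\partial_{w'}A\,a)+2t\det(Ab,\partial_{w'}A\,b)+O(t^2).
\]
By \eqref{mono}, the right side is at least $\lambda t$ if $\gamma$ is
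small. Changing the matrix by at most $c|y|$ keeps it invertible and changes
the left side by $O(ct)$. This proves the first assertion for small $c$.

By Lemma \ref{hyp}, the holomorphic map $C\mapsto J_C$ is bounded by
$8/(c|y|)$ on this ball. By Cauchy's inequality, its derivative has norm at
most $8/(c|y|)^2$ at the center, and likewise at all translates of the
center. Now $J(z)=J_{A(z+\cdot)}(0)$, and $z\mapsto A(z+\cdot)$ is a $C^1$
map into $\BB$. The derivative of $C\mapsto J_C$ is complex linear, so the
chain rule gives \eqref{Jest}.
\end{proof}

\subsection{Reflection}

Let $F$ be a $C^1$ function on $\T^d+i\Gamma$, and let $\phi$ be a
trigonometric polynomial, regarded as an entire function. Since
$\partial/\partial y_j=i\,\partial/\partial x_j-2i\op_j$,
\begin{equation}\label{stokes}
\frac\partial{\partial y_j}\int(\phi F)(x+iy)\,dx
=-2i\int(\phi\,\op_jF)(x+iy)\,dx .
\end{equation}
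So if $\op F$ is bounded, then $\int(\phi F)(x+iy)\,dx$ is Lipschitz on
$\Gamma$. We denote its limit as $y\to0$ by $\langle F,\phi\rangle$. The
following lemma is a periodic form of the edge-of-the-wedge theorem.

\begin{lemma}\label{refl}
Assume that $F=O(|y|^{-1})$ and $\op F=O(|y|^\infty)$, and that
$\langle F,\phi\rangle$ is real whenever $\phi$ is real on $\T^d$. Then
$F(\cdot+itw)$ converges in $L^2(\T^d)$, as $t\to0^+$, to a real $C^\infty$
function. This function is analytic if $F$ is holomorphic.
\end{lemma}

\begin{proof}
Let $c_k=\langle F,e^{-2\pi ik\cdot z}\rangle$. By hypothesis
$c_{-k}=\overline{c_k}$, so in estimating $c_k$ for $k\ne0$ we may assume
that $k\cdot w\le0$. On the segment $y=t\big(w-\frac{\gamma k}{2|k|}\big)$,
$0<t<\gamma$, we then have
$|e^{-2\pi ik\cdot z}|\le e^{-\pi\gamma t|k|}\le1$. Integrating
\eqref{stokes} along it gives, uniformly in $k$,
\[
|c_k|\le Kt^{-1}e^{-\pi\gamma t|k|}+O(t^\infty).
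\]
The choice $t=|k|^{-1/2}$ shows that $c_k$ decays faster than any power of
$|k|$. If $F$ is holomorphic, the last term is absent and a fixed $t$ gives
exponential decay. Thus $\sum c_ke^{2\pi ik\cdot x}$ is real and has the
required regularity.

To prove convergence, fix $0<t_0<\gamma$. Let $f_k(t)$ be the Fourier
coefficients of $F(x+itw)$, and $g_k(t)$ those of the bounded function
$(\partial_t-i\partial_w)F(x+itw)$. Then $f_k(t)\to c_k$ as $t\to0$, and
$f_k'+2\pi(k\cdot w)f_k=g_k$. Solving this equation from $0$ if
$k\cdot w\ge0$, and from $t_0$ otherwise, we get
\[
|f_k(t)|\le|c_k|+|f_k(t_0)|+\int_0^{t_0}|g_k(u)|\,du,\qquad0<t\le t_0 .
\]
The right side is square summable in $k$, by the Cauchy--Schwarz inequality
and Parseval's identity. By dominated convergence, $(f_k(t))\to(c_k)$ in
$\ell^2$.
\end{proof}

\section{Rigidity}\label{sec3}

\subsection{Monotonic cocycles}

\begin{thm}\label{structure}
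Let $A\in C^r(\T^d,\SL(2,\R))$, $r=\infty,\omega$, be monotonic with
$L(A)=0$. Then there is a $C^r$ map $J_0$ from $\T^d$ to real $2\times2$
matrices such that
\begin{equation}\label{J0}
J_0^2=-\id,\qquad A(x)J_0(x)=J_0(x+\alpha)A(x).
\end{equation}
\end{thm}

\begin{proof}
Let $J$ be given by Lemma \ref{wedge}. By \eqref{Jest}, its entries satisfy
the two estimates assumed in Lemma \ref{refl}, and they are holomorphic if
$r=\omega$. We check the reality assumption.

Let $V$ be a trigonometric polynomial whose values on $\T^d$ are real
traceless matrices, and set $A^\epsilon(z)=A(z)e^{\epsilon V(z)}$. For
$\epsilon$ in a small real interval around $0$, Lemma \ref{wedge} applies to
$A^\epsilon$ with uniform constants. Since
$\op A^\epsilon=(\op A)e^{\epsilon V}$, the corresponding functions
$J^\epsilon$ have uniformly bounded $\op J^\epsilon$. For small $t>0$ let
$\ell_t(\epsilon)=L(A^\epsilon(\cdot+itw))$. By \eqref{grad},
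\[
\ell_t'(\epsilon)=\frac12\Im\int\tr(J^\epsilon V)(x+itw)\,dx .
\]
By \eqref{stokes}, this is Lipschitz in $t$, uniformly in $\epsilon$. Hence
$\ell_t-\ell_t(0)$ converges in $C^1$, as $t\to0$, to a function $\ell$ with
$\ell(0)=0$.

Now $\ell_t>0$, while upper semicontinuity gives
$\limsup_{t\to0}\ell_t(0)\le L(A)=0$. So $\ell\ge0$, and therefore
\[
0=\ell'(0)=\frac12\lim_{t\to0}\Im\int\tr(JV)(x+itw)\,dx .
\]
Each entry $F$ of the traceless matrix $J$, in the standard basis, has the
form $\tr(JX)$ with $X$ constant, real and traceless. Taking $V=\phi X$, we
find that $\langle F,\phi\rangle$ is real for every real $\phi$.

By Lemma \ref{refl}, $J(\cdot+itw)$ converges in $L^2$ to a real $C^r$ map
$J_0$. The identities of Lemma \ref{hyp}(1) pass to the limit in $L^1$, and
\eqref{J0} holds everywhere by continuity.
\end{proof}

\subsection{Premonotonic cocycles: proof of Theorem \ref{main}}\label{pre}

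Choose $n$ and $B$ such that $\tilde A(x)=B(x+n\alpha)A_n(x)B(x)^{-1}$ is
monotonic. We may take $B$ analytic: approximate it in $C^1$ by a real
trigonometric polynomial and divide by the square root of the determinant.
Then $(n\alpha,\tilde A)$ is $C^r$ and has exponent $nL(A)=0$. Apply Theorem
\ref{structure} to it, and define quadratic forms on $\R^2$ by
\[
q_x(v)=\pm\det\big(B(x)v,J_0(x)B(x)v\big).
\]
As $J_0(x)$ has no real eigenvector, $q_x(v)\ne0$ for $v\ne0$. By
connectedness, one choice of sign makes every $q_x$ positive definite. By
\eqref{J0} for $(n\alpha,\tilde A)$, we have
$q_{x+n\alpha}(A_n(x)v)=q_x(v)$. So the positive definite symmetric matrix
$Q(x)$ of the form
\[
v\mapsto\sum_{j=0}^{n-1}q_{x+j\alpha}(A_j(x)v)
\]
satisfies $A(x)^TQ(x+\alpha)A(x)=Q(x)$. In particular
$\det Q(x+\alpha)=\det Q(x)$. It follows that $S=(\det Q)^{-1/4}Q^{1/2}$
belongs to $C^r(\T^d,\SL(2,\R))$ and that
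$S(x+\alpha)A(x)S(x)^{-1}\in\SO(2,\R)$ for all $x$.
\qed

\section{Regularity of the Lyapunov exponent}\label{sec4}

To prove Theorem \ref{reg} we work with one entry of the finite products, in
the spirit of Herman \cite{H} (see also \cite[\S2.2]{XX}). As in \cite{GS},
we play fast convergence at finite scales against bounds on derivatives.
This avoids differentiating the invariant sections with respect to the
frequency.

The statement is local in $s$. After iterating and conjugating as in
\S\ref{pre}, we may assume that $s$ ranges over a compact interval on which
\eqref{mono} holds with fixed $w$ and $\lambda$. Extend the family
holomorphically in the analytic case, and by \eqref{ext} otherwise. Then
Lemma \ref{wedge} holds uniformly in $s$, and all derivatives of $\op A$ in
$(s,x)$ are $O(|y|^\infty)$. We omit $s$ from the notation; all estimates
below are uniform in $s$.

\subsection{Finite products}

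Fix $0<t_0<\gamma$. For $0\le t\le t_0$, let $L(t)=L(A(\cdot+itw))$, let
$a_n(x,t)$ be the $e$-coordinate of $A_n(x+itw)e$, and let
\[
I_n(t)=\int\ln|a_n(x,t)|\,dx .
\]
We have $|a_n|^2\ge h(A_ne)\ge h(e)=1$, so $I_n$ is smooth in $(s,t)$. At
$t=0$ the matrix $A_n$ is real, so $\|A_n\bar e\|=\|A_ne\|\le\sqrt2\,|a_n|$.
Hence $|a_n|\le\|A_n\|\le2|a_n|$, and $I_n(0)/n\to L(0)$.

\begin{lemma}\label{finite}
There is a constant $\kappa$, independent of $s$, such that for all $n\ge1$,
$j,N\ge0$ and $0<t\le t_0$,
\begin{gather}
|I_{n+1}(t)-I_n(t)-L(t)|\le Kt^{-1}e^{-cnt},\label{f1}\\
|\partial_s^jI_n(t_0)|\le K_jn^{j+1},\label{f2}\\
\big|\partial_s^j\big(I_n(t)-I_n(0)-\kappa nt\big)\big|
\le K_{j,N}\,n^{j+1}t^N.\label{f3}
\end{gather}
If the extension is holomorphic, then $I_n(t)=I_n(0)+\kappa nt$.
\end{lemma}

\begin{proof}
In the notation of the proof of Lemma \ref{hyp}, with $C=A(\cdot+itw)$,
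\begin{equation}\label{ratio}
a_{n+1}(x,t)/a_n(x,t)=\tau\big(x+n\alpha,m_n(x+n\alpha)\big).
\end{equation}
By \eqref{tau}, $\tau(x,m)$ is affine in $m$ with bounded coefficients, and
$|\tau(x,m)|\ge1/(\sqrt2\,\|C^{-1}\|)$ for $|m|\le1$. So $\ln|\tau(x,m)|$ is
uniformly Lipschitz in $m$. Since $\rho\le1-ct$, \eqref{f1} follows from
\eqref{rate} and \eqref{Ltau}.

For an $n$-tuple of matrices, let $\Phi(M_0,\dots,M_{n-1})$ be the logarithm
of the modulus of the $e$-coordinate of $M_{n-1}\cdots M_0e$. Then
$\ln|a_n|=\Phi(M)$, where $M=(A(x+l\alpha+itw))_{0\le l<n}$. Give $n$-tuples
the maximum norm. On the ball of radius $ct$ around $M$, every factor
increases $h$, by Lemma \ref{wedge}. So on this ball $\Phi$ is pluriharmonic
and $0\le\Phi\le Kn$. The derivative estimates for harmonic functions on
complex lines through $M$, together with polarization, give
\[
\|D^j\Phi(M)\|\le K_j\,n\,t^{-j}.
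\]
Since $\partial_s^jM=O(n^j)$, the chain rule gives \eqref{f2}.

Next, $\partial_tM=i\partial_wM+E$, where $\partial_s^jE=O(n^jt^\infty)$,
and $E=0$ in the holomorphic case. Therefore
\[
I_n'(t)=\Re\int i\,\frac{\partial_wa_n}{a_n}\,dx+\int D\Phi(M)E\,dx .
\]
The first integral depends only on the homotopy class of
$a_n(\cdot,t):\T^d\to\C\setminus\{0\}$, and it is additive under products.
Each ratio \eqref{ratio} is homotopic to $\tau(\cdot,0)=a_1(\cdot,t)$, whose
class does not depend on $(s,t)$. So the first term equals $\kappa n$ for a
constant $\kappa$. By the chain rule, the $j$-th derivative in $s$ of the
second term is $O(n^{j+1}t^\infty)$. Integrating in $t$ finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{reg}}

By \eqref{f1}, $I_n(t)/n\to L(t)$ for $t>0$. In the analytic case we get
$L(0)=L(t_0)-\kappa t_0$, which is analytic in $s$ by Lemma \ref{hyp}(3).

In the smooth case, regard $\Delta_n=I_{n+1}(0)-I_n(0)$ as a function of
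$s$. By \eqref{f2} and \eqref{f3} with $t=t_0$, we have
$\|\Delta_n\|_{C^j}=O(n^{j+1})$. By \eqref{f1} and \eqref{f3} with
$t=n^{-1/2}$, both $\Delta_n$ and $\Delta_{n+1}$ are within $O(n^{-N})$ of
$L(t)-\kappa t$, for every $N$. Apply the interpolation inequality
$\|f\|_{C^j}^2\le K_j\|f\|_{C^0}\|f\|_{C^{2j}}$ to
$f=\Delta_{n+1}-\Delta_n$. It shows that $\Delta_n$ converges in $C^j$ for
every $j$. The limit equals $\lim I_n(0)/n=L(0)$, which is therefore
$C^\infty$ in $s$.
\qed

\begin{rem}
Lemma \ref{finite} shows that $L(t)\to L(0)$ as $t\to0$. So the function
$\ell$ in the proof of Theorem \ref{structure} is
$L(Ae^{\epsilon V})-L(A)$, whatever the value of $L(A)$. The hypothesis
$L(A)=0$ served only to obtain $\ell'(0)=0$. Thus every monotonic $C^r$
cocycle which is a critical point of $L$ is $C^r$-conjugate to rotations.
For monotonic cocycles, this extends \cite[Remark 13]{A} to the smooth class
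and to several frequencies.
\end{rem}

\end{document}
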